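\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bK}{\mathbf K}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e_3}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ut}{\tilde u}
\newcommand{\tht}{\tilde\theta}
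\newcommand{\mt}{\tilde\mu}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Dimension reduction in general pipes]{Dimension reduction for the Navier--Stokes--Fourier system in general pipes: optimal rate and a geometric obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weak solutions of the Navier--Stokes--Fourier system in a pipe of thickness $\ep$ with slip boundary conditions. Their convergence to a one-dimensional classical solution was known for straight rectangular pipes and viscosities affine in the temperature. We prove it for every Lipschitz cross-section, which may also be dilated, translated and rotated along the pipe, and for all transport coefficients of the standard existence theory. The relative entropy is of order $\ep^2$, and this order is optimal. The restriction on the geometry cannot be removed: for smooth simply connected cross-sections and a moving fluid, a one-dimensional limit is possible only if all the cross-sections are similar.
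\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $\bu$ and absolute temperature $\theta$ of a compressible, viscous and heat conducting fluid obey the equations
\begin{align}
\de_t\rho+\dv(\rho\bu)&=0,\label{c3}\\
\de_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p&=\dv\bS,\label{m3}\\
\de_t(\rho s)+\dv(\rho s\bu)-\dv\Big(\frac{\kappa\nabla\theta}{\theta}\Big)&=\sigma.\label{e3}
\end{align}
Here $p$ is the pressure, $s$ the entropy, $\sigma$ its production rate, $\kappa$ the heat conductivity, and $\bS$ the viscous stress, with shear viscosity $\mu$ and bulk viscosity $\eta$. We study this system in the thin pipes
\[
\Omega_\ep=\{(x_h,y)=(\ep z,y):\ z\in Q(y),\ 0<y<1\},\qquad 0<\ep\le1,
\]
where the $Q(y)$ are planar domains. We ask for which pipes weak solutions approach a flow $(\rt,\ut\be,\tht)$ depending only on $t$ and $y$, and how fast they do so.

Put $A(y)=|Q(y)|$ and
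\[
b=A'/A,\qquad d=\de_y\ut+b\ut,\qquad g=\de_y\ut-\tfrac12b\ut .
\]
The limit system will be
\begin{align}
\de_t\rt+\ut\de_y\rt+\rt d&=0,\label{c1}\\
\rt(\de_t\ut+\ut\de_y\ut)+\de_y\tilde p&=\de_y\big(\tfrac43\mt g+\tilde\eta d\big)+\mt(2bg-m\ut),\label{m1}\\
\rt\tht(\de_t\tilde s+\ut\de_y\tilde s)-A^{-1}\de_y(A\tilde\kappa\de_y\tht)&=\tfrac43\mt g^2+\tilde\eta d^2+\mt m\ut^2.\label{e1}
\end{align}
A tilde on a constitutive function means evaluation at $(\rt,\tht)$. The coefficient $m(y)\ge0$, defined in \eqref{mdef}, vanishes when the cross-sections are similar. In a straight pipe $b=m=0$, and we recover the usual one-dimensional Navier--Stokes--Fourier system.

The closest earlier result is due to B\v rezina, Kreml and M\'acha \cite{BKM}. They proved convergence, without a rate, when $Q(y)$ is a fixed rectangle, $\mu$ and $\eta$ are affine in $\theta$, and $\kappa$ is a cubic polynomial. They need the rectangle for a Korn inequality that is false in a circular pipe. We remove these restrictions, allow the cross-section to vary, and obtain the optimal rate. We also show that the natural extension to all pipes is false, and we determine the pipes with smooth simply connected sections for which it holds.

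Barotropic flows in straight pipes were treated by Vod\'ak \cite{Vod} and by Bella, Feireisl and Novotn\'y \cite{BFN}; see \cite{CM} for density dependent viscosities and \cite{DCNP} for heat conducting fluids in thin layers. Barotropic flows in pipes of variable section were studied by Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN}, with positive bulk viscosity, no-slip ends and a relative energy bound of order $\ep$; see also \cite{Li}. We use their tilted extension of the velocity. Our viscous term differs from theirs, for a reason explained in Remark \ref{r:bfln}. The general method is that of relative entropy, in the form given by Feireisl and Novotn\'y \cite{FN12}.

Sections 2 and 3 contain the hypotheses and the notions of solution, and Section 4 the results. In Section 5 we prove a Korn inequality valid in every pipe. The convergence theorem is proved in Sections 6 and 7, and its sharpness in Section 8.

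\section{Setting of the problem}

\subsection{Structural hypotheses for the 3D problem}

For a $3\times3$ matrix $M$ let $M^0=\sym M-\frac13(\operatorname{tr}M)\mathbb I$ and
\[
\bS(\theta,M)=2\mu(\theta)M^0+\eta(\theta)(\operatorname{tr}M)\mathbb I .
\]
The viscous stress is $\bS=\bS(\theta,\nabla\bu)$. We assume that $\mu,\eta,\kappa\in C^1(0,\infty)$ and that, for some $\alpha\in[\frac13,1]$ and $c,C>0$,
\begin{equation}\label{transport}
\begin{gathered}
c(1+\theta^\alpha)\le\mu(\theta)\le C(1+\theta),\qquad 0\le\eta(\theta)\le C(1+\theta),\\
c\le\kappa(\theta)\le C(1+\theta^4).
\end{gathered}
\end{equation}
Throughout the paper,
\[
r=\frac8{5-\alpha}\in\Big[\frac{12}7,2\Big].
\]
The thermodynamic functions are those of \cite{FN,BKM}. With $Z=\rho\theta^{-3/2}$ and $a>0$,
\[
p=\theta^{5/2}P(Z)+\frac a3\theta^4,\qquad \rho e=\frac32\theta^{5/2}P(Z)+a\theta^4,\qquad
\rho s=\rho S(Z)+\frac{4a}3\theta^3 .
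\]
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{thermo}
\begin{gathered}
0<\frac{\frac53P(Z)-ZP'(Z)}Z<C,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2}.
\end{gathered}
\end{equation}
Gibbs' equation holds, and so $\rho^2\de_\rho s=-\de_\theta p$. We do not assume that $S$ has a finite limit at infinity. The boundary conditions are
\[
\bu\cdot\bn=0,\qquad(\bS\bn)\times\bn=0,\qquad\nabla\theta\cdot\bn=0\quad\text{on }\de\Omega_\ep .
\]

\subsection{Geometry of the pipe}

Let $Q\subset\R^2$ be a bounded Lipschitz domain, and let $\bV\in C_c^\infty(\R^2\times[0,1];\R^2)$. Let $\Phi_y$ be the flow of $dz/dy=\bV(z,y)$ with $\Phi_0=\mathrm{id}$, and put $Q(y)=\Phi_y(Q)$ and $\Omega=\Omega_1$. Functions on $\Omega$ and on $\Omega_\ep$ are identified through $x_h=\ep z$, so that $\nabla_z=\ep\nabla_h$. We write $\bv=(\bv_h,v^3)$, and $\nu$ is the outer normal of $Q(y)$. On the lateral boundary of $\Omega_\ep$,
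\begin{equation}\label{tang}
\bv\cdot\bn=0\quad\Longleftrightarrow\quad(\bv_h-\ep v^3\bV)\cdot\nu=0 .
\end{equation}

For a planar field $\bW$ let $\bE(\bW)=\sym\nabla_z\bW-\frac12(\dv_z\bW)\mathbb I_2$. The \emph{cell problem} at the level $y$ is
\begin{equation}\label{cell}
\begin{aligned}
\dv_z\bW&=b(y),&\dv_z\bE(\bW)&=0&&\text{in }Q(y),\\
(\bW-\bV)\cdot\nu&=0,&(\bE(\bW)\nu)\times\nu&=0&&\text{on }\de Q(y).
\end{aligned}
\end{equation}
It is overdetermined, being a Stokes problem whose pressure is required to be constant. A solution that is smooth up to the boundary satisfies
\begin{equation}\label{cellweak}
\int_{Q(y)}\bE(\bW):\nabla_z\varphi\,dz=0
\end{equation}
for all $\varphi\in W^{1,1}(Q(y);\R^2)$ with $\varphi\cdot\nu=0$. If $\de Q$ is smooth, we call $\bW\in W^{1,r}$ a \emph{weak solution} when it satisfies the two conditions in the left column of \eqref{cell}, and \eqref{cellweak} holds for all smooth $\varphi$ with $\varphi\cdot\nu=0$.

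We call the pipe \emph{admissible} if the generating field $\bV$ can be chosen so that $\bW=\bV(\cdot,y)$ solves \eqref{cell} for every $y$. In an admissible pipe we fix such a $\bV$, write $\bE=\bE(\bV)$, and set
\begin{equation}\label{mdef}
m(y)=\frac2{A(y)}\int_{Q(y)}|\bE|^2\,dz .
\end{equation}
The following pipes are admissible. In each case $\bV$ is cut off away from $\overline\Omega$.
\begin{itemize}
\item \emph{Self-similar pipes.} These are given by $Q(y)=X(y)+R(y)e^{i\omega(y)}Q$, with $X$, $R>0$, $\omega$ smooth and $Q$ any bounded Lipschitz domain. Here $\bV=X'+(R'/R+i\omega')(z-X)$ and $m=0$. Straight pipes correspond to $\bV=0$.
\item \emph{Rectangular nozzles} $Q(y)=(-R_1(y),R_1(y))\times(-R_2(y),R_2(y))$. Here $\bV=(z_1R_1'/R_1,\,z_2R_2'/R_2)$ and $m=(R_1'/R_1-R_2'/R_2)^2$.
\item \emph{Annular nozzles} $Q(y)=\{R_1(y)<|z|<R_2(y)\}$. Here $\bV$ has the form $(c_1(y)+c_2(y)|z|^{-2})z$.
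\end{itemize}

All averages and norms on $\Omega_\ep$ are normalized:
\[
\av h=\frac1{|\Omega_\ep|}\int_{\Omega_\ep}h\,dx,\qquad\|h\|_q=\av{|h|^q}^{1/q}.
\]

\section{Concepts of solutions}

\subsection{Weak solutions to the 3D system}

Let $\rho_0\ge0$, $\bu_0$, $\theta_0>0$ be initial data with finite energy and integrable entropy. Following \cite{FN}, we call $(\rho,\bu,\theta)$ a \emph{weak solution} on $(0,T)\times\Omega_\ep$ if the following conditions hold.
\begin{itemize}
\item We have $\rho\ge0$ and $\theta>0$ a.e., and $\rho|\bu|^2,\rho e,\rho s\in L^\infty(0,T;L^1)$. Moreover $\theta,\log\theta\in L^2(0,T;W^{1,2})$, $\bu\in L^2(0,T;W^{1,r})$, $\bu\cdot\bn=0$, and
\[
\sigma_0:=\frac1\theta\Big(\bS:\nabla\bu+\frac{\kappa|\nabla\theta|^2}\theta\Big)\in L^1((0,T)\times\Omega_\ep).
\]
\item For a.a.\ $\tau\in(0,T)$,
\begin{align*}
\big[\av{\rho\phi}\big]_0^\tau&=\int_0^\tau\av{\rho\de_t\phi+\rho\bu\cdot\nabla\phi}dt,\\
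\big[\av{\rho\bu\cdot\varphi}\big]_0^\tau&=\int_0^\tau\av{\rho\bu\cdot\de_t\varphi+(\rho\bu\otimes\bu+p\mathbb I-\bS):\nabla\varphi}dt,\\
\big[\av{\rho s\chi}\big]_0^\tau&\ge\int_0^\tau\av{\rho s(\de_t\chi+\bu\cdot\nabla\chi)-\frac{\kappa\nabla\theta}\theta\cdot\nabla\chi+\sigma_0\chi}dt,\\
\big[\av{\tfrac12\rho|\bu|^2+\rho e}\big]_0^\tau&=0 .
\end{align*}
The test functions are of class $C^1([0,T]\times\overline\Omega_\ep)$, with $\varphi\cdot\bn=0$ and $\chi\ge0$.
\end{itemize}
The solution is \emph{renormalized} if, for every smooth $\beta$ on $[0,\infty)$ with compactly supported derivative,
\begin{equation}\label{renorm}
\de_t\beta(\rho)+\dv(\beta(\rho)\bu)+(\rho\beta'(\rho)-\beta(\rho))\dv\bu=0
\end{equation}
in the sense of distributions. This property is needed only in Theorem \ref{t:nec}.

Renormalized weak solutions are constructed in \cite[Theorem 3.1]{FN} on domains of class $C^{2,\gamma}$, for $\frac25<\alpha\le1$, $\mu\approx1+\theta^\alpha$, $|\mu'|\le C$, $\eta\lesssim1+\theta^\alpha$ and $\kappa\approx1+\theta^3$. All these coefficients satisfy \eqref{transport}. For the removal of edges by reflection, see \cite[Remark 3.2]{BKM}. Our theorems concern every weak solution, and we do not discuss existence further.

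\subsection{Classical solutions to the 1D system}

A \emph{classical solution} is a triple $(\rt,\ut,\tht)\in C^2([0,T]\times[0,1])$ with $\rt,\tht>0$ that satisfies \eqref{c1}--\eqref{e1} and
\[
\ut=\de_y\tht=0\quad\text{at }y=0,1 .
\]
As in \cite{BKM}, the existence of such a solution on $[0,T]$ is a hypothesis.

\section{Main results}

Let $H^{\tht}=\rho e-\tht\rho s$ be the ballistic free energy, and put
\[
\EE=H^{\tht}(\rho,\theta)-\de_\rho H^{\tht}(\rt,\tht)(\rho-\rt)-H^{\tht}(\rt,\tht).
\]
We measure the distance between a weak solution on $\Omega_\ep$ and a one-dimensional flow by
\[
E_\ep(t)=\av{\tfrac12\rho|\bu-\ut\be|^2+\EE}(t),
\]
where $E_\ep(0)$ is computed from the initial data. If $E_\ep\le1$, then $\|\rho-\rt\|_{5/3}^2+\|\theta-\tht\|_2^2\le CE_\ep$ by \eqref{coer} below.

\begin{theorem}\label{t:main}
Assume \eqref{transport} and \eqref{thermo}. Let the pipe be admissible, and let $(\rt,\ut,\tht)$ be a classical solution on $[0,T]$. There are $\delta,C>0$, independent of $\ep$, such that every weak solution on $(0,T)\times\Omega_\ep$ with $E_\ep(0)+\ep^2\le\delta$ satisfies
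\begin{multline}\label{main}
\esssup_{(0,T)}E_\ep+\int_0^T\Big(\|\bu-\ut\be\|_4^2+\|\nabla(u^3-\ut)\|_r^2+\|\nabla\log(\theta/\tht)\|_2^2\Big)dt\\
\le C\big(E_\ep(0)+\ep^2\big).
\end{multline}
For a straight pipe, with any Lipschitz cross-section, $\ep^2$ may be deleted from both the hypothesis and the conclusion.
\end{theorem}

The hypotheses of \cite[Theorem 4.1]{BKM} on the initial data imply $E_\ep(0)\to0$. Indeed, $E_\ep(0)$ is affine in the initial density, momentum, entropy and total energy, with coefficients depending only on $y$. Thus Theorem \ref{t:main} contains that result. The rate cannot be improved.

\begin{proposition}\label{p:rate}
In the situation of Theorem \ref{t:main}, suppose that $E_\ep(0)\to0$ and that $\ut\,\bV\cdot\nu$ does not vanish a.e.\ on the lateral boundary of $\Omega$ during $(0,T)$. Then
\[
\liminf_{\ep\to0}\ep^{-2}\int_0^TE_\ep\,dt>0.
\]
\end{proposition}

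The next theorem shows that the cell problem is a real obstruction. No equations are imposed on the limit.

\begin{theorem}\label{t:nec}
Assume \eqref{transport} and \eqref{thermo}, and let $\de Q$ be of class $C^\infty$. Let $\rt>0$, $\ut$, $\tht>0$ be arbitrary continuous functions on $[0,T]\times[0,1]$, and let $J=\{y:\ut(\cdot,y)\not\equiv0\}$. Suppose that, along a sequence $\ep\to0$, there are renormalized weak solutions with $E_\ep(0)$ bounded and $\esssup_{(0,T)}E_\ep\to0$.
\begin{enumerate}
\item[(i)] The cell problem has a weak solution for a.a.\ $y\in J$ such that $Q(y)$ is neither a disc nor a concentric annulus.
\item[(ii)] If $Q$ is simply connected and $J$ is dense in $[0,1]$, then the pipe is self-similar.
\end{enumerate}
\end{theorem}

For smooth simply connected sections, self-similarity is therefore both sufficient and, when the fluid moves, necessary. For instance, in an elliptic pipe of varying eccentricity no continuous one-dimensional flow with $\ut(0,y)\ne0$ for $0<y<1$ is a limit in the above sense, on any time interval. We do not identify the limit in such pipes. For multiply connected sections, the necessary condition (i) gives \eqref{cell} level by level, whereas admissibility also requires smooth dependence on $y$.

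\begin{remark}\label{r:bfln}
For constant viscosities, the right-hand side of \eqref{m1} is equal to the viscous term of \cite[(1.4)]{BFLN}, divided by $A$, plus
\[
\mu\big(b\,\de_y\ut-(A''/A+m)\ut\big).
\]
The difference comes from the tangential stress of the test velocity on the lateral wall. This stress is of order $\ep$, but the ratio of wall area to volume is of order $\ep^{-1}$. The corresponding boundary integral is absent from the integration by parts in Section 3.2.2 of the arXiv version of \cite{BFLN}.

A circular cone gives an independent check, since spherically symmetric flows satisfy the slip condition on its wall exactly. For $A=\pi(1+y)^2$ the right-hand side of \eqref{m1} is $(\frac43\mu+\eta)\de_yd$, which is the viscous force of a spherically symmetric flow. This fails without the additional term.
\end{remark}

\section{Preliminary calculations}

From now on, $c$ and $C$ are positive constants that depend only on the pipe, the constitutive functions, $T$ and the triple $(\rt,\ut,\tht)$.

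\subsection{Estimates on $\rho$ and $\theta$}

Fix a compact rectangle in $(0,\infty)^2$ whose interior contains the range of $(\rt,\tht)$. The \emph{essential set} is the set where $(\rho,\theta)$ lies in this rectangle, and the \emph{residual set} is its complement. We split functions accordingly as $h=h_{ess}+h_{res}$. By \cite[Lemma 5.1]{FN} and the bound $\rho e\ge c(\rho^{5/3}+\theta^4+p)$,
\begin{equation}\label{coer}
\EE\ge c\big[|\rho-\rt|^2+|\theta-\tht|^2\big]_{ess}+c\big[1+\rho^{5/3}+\theta^4+p+\rho|s|\big]_{res}.
\end{equation}
Since $|S'(Z)|\le C/Z$, we also have
\begin{equation}\label{sbound}
\rho|s|\le C\big(\rho+\rho|\log\rho|+\rho|\log\theta|+\theta^3\big).
\end{equation}
As $\tht$ ranges in a compact subset of $(0,\infty)$, \eqref{transport} implies
\begin{equation}\label{lip}
|\mu(\theta)-\mt|+|\eta(\theta)-\tilde\eta|\le C|\theta-\tht|\qquad\text{for all }\theta>0 .
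\end{equation}
Finally, $\theta/\mu\le C\theta^{1-\alpha}$ and $\frac2r=1+\frac{1-\alpha}4$. H\"older's inequality therefore gives, for any $h$,
\begin{equation}\label{holder}
\|h\|_r^2\le C\|\theta\|_4^{1-\alpha}\av{\frac\mu\theta|h|^2}.
\end{equation}

\subsection{Korn and Poincar\'e inequalities}

The Sobolev inequality in the fixed domain $\Omega$ and the Poincar\'e inequality in the sections give
\begin{gather}
\|h\|_4\le C(\|h\|_r+\ep\|\nabla_hh\|_r+\|\de_yh\|_r),\qquad\|h\|_6\le C(\|h\|_2+\|\nabla h\|_2),\label{sob}\\
|\av{kh}|\le C\ep\|k\|_\infty\|\nabla_hh\|_1\quad\text{if $k$ has zero mean on every section.}\label{poinc}
\end{gather}
The first inequality uses $r\ge12/7$.

The full velocity gradient cannot be controlled by its symmetric part, as the field $(x_h^\perp,0)$ in a circular pipe shows. However, only the axial component of the vorticity is lost. Let
\[
\nabla'\bv=(\sym\nabla\bv,\ \de_y\bv,\ \nabla v^3).
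\]

\begin{lemma}\label{l:korn}
In any pipe, admissible or not, every $\bv\in W^{1,r}(\Omega_\ep;\R^3)$ with $\bv\cdot\bn=0$ on the lateral boundary satisfies
\[
\|\nabla'\bv\|_r+\ep\|\nabla\bv\|_r+\|\bv\|_4\le C\big(\|(\nabla\bv)^0\|_r+\|\bv\|_r\big),
\]
with $C$ independent of $\ep\in(0,1]$.
\end{lemma}

\begin{proof}
As is usual in thin domains (see \cite{LM,BFLN}), we work on pieces of size $\ep$. For $0\le y_0\le1-\ep$ put
\[
B=\{(z,\xi):z\in Q(y_0+\ep\xi),\ 0<\xi<1\},\qquad\bw(z,\xi)=\bv(\ep z,y_0+\ep\xi).
\]
We use Reshetnyak's inequality \cite{Res}: on a bounded Lipschitz domain $B\subset\R^3$, for every $\bw\in W^{1,r}(B;\R^3)$ there is a conformal Killing field
\[
\bK(x)=k_0+Mx+\lambda x+2(k\cdot x)x-|x|^2k,\qquad M^T=-M,
\]
such that
\begin{equation}\label{resh}
\|\bw-\bK\|_{W^{1,r}(B)}\le C\|(\nabla\bw)^0\|_{L^r(B)}.
\end{equation}

The constant can be chosen independent of $y_0$ and $\ep$. Indeed, our domains are the images of $Q\times(0,1)$ under a family of diffeomorphisms that is compact in $C^1$ once $\ep=0$ is included. A change of variables that is $\delta$-close to the identity in $C^1$ transfers \eqref{resh} to a neighbouring domain with an additional error $C\delta\|\bw\|_{W^{1,r}}$. For small $\delta$ this error is absorbed after subtracting from $\bw$ its nearest conformal Killing field.

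Write $D=\|(\nabla\bw)^0\|_{L^r(B)}$ and $N=\|\bw\|_{L^r(B)}$. The conformal Killing fields form a finite-dimensional space, so \eqref{resh} bounds the coefficients of $\bK$ by $C(D+N)$. Hence
\begin{equation}\label{k1}
\|\bw\|_{W^{1,r}(B)}\le C(D+N).
\end{equation}
For $\phi\in\{1,z_1,z_2\}$ and a.a.\ $\xi$, condition \eqref{tang} gives
\[
\int_{Q(y_0+\ep\xi)}\dv_z(\phi\bw_h)\,dz=\ep\int_{Q(y_0+\ep\xi)}\dv_z(\phi w^3\bV)\,dz .
\]
On the left we replace $\bw$ by $\bK$, and then $Q(y_0+\ep\xi)$ by $Q(y_0)$. The second replacement costs $C\ep(D+N)$. Thus the quadratic polynomials
\[
I_\phi(\xi)=\int_{Q(y_0)}\dv_z(\phi\bK_h(z,\xi))\,dz
\]
have $L^1(0,1)$ norms, and hence coefficients, bounded by $C(D+\ep N)$.

Let $A_0=A(y_0)$, and let $\bar z$ be the centre of mass of $Q(y_0)$. A direct computation gives
\begin{align*}
I_1(\xi)/A_0&=2\lambda+4k_h\cdot\bar z+4k_3\xi,\\
I_{z_j}(\xi)/A_0&=\text{const}+(M_{j3}+6k_3\bar z_j)\xi-k_j\xi^2,\qquad j=1,2 .
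\end{align*}
Consequently $|k|+|\lambda|+|M_{13}|+|M_{23}|\le C(D+\ep N)$. The remaining coefficients, $k_0$ and $M_{12}$, do not appear in $\nabla'\bK$. By \eqref{resh},
\begin{equation}\label{k2}
\|\nabla'\bw\|_{L^r(B)}\le C(D+\ep N).
\end{equation}
We scale \eqref{k1} and \eqref{k2} back and sum their $r$-th powers over a covering of $(0,1)$ by intervals of length $\ep$ with overlap at most two. This bounds the first two terms in the lemma. The third is then bounded by \eqref{sob}.
\end{proof}

\section{Relative entropy balance}

In this section and the next, the pipe is admissible. Following \cite{BFLN}, we use the test velocity
\[
\bU=\ut\,(\ep\bV,1).
\]
It is tangent to $\de\Omega_\ep$, its gradient is bounded uniformly in $\ep$, and $\dv\bU=d$. Put $D_t=\de_t+\bU\cdot\nabla$ and
\begin{gather*}
\bv=\bu-\bU,\qquad\psi=\theta/\tht-1,\qquad\ell=\log(\theta/\tht),\qquad\tilde\bS=\bS(\tht,\nabla\bU),\\
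\FF=\av{\tfrac12\rho|\bv|^2+\EE},\qquad Y=\|\nabla'\bv\|_r+\|\bv\|_4+\|\ell\|_6+\|\nabla\ell\|_2 .
\end{gather*}
We test the momentum equation by $\bU$, the continuity equation by $\frac12|\bU|^2-\de_\rho H^{\tht}(\rt,\tht)$, and the entropy inequality by $\tht$. Together with the energy balance, this gives the relative entropy inequality of \cite[Section 3]{FN12}:
\begin{equation}\label{rei}
\FF(\tau)\le\FF(0)+\int_0^\tau\RR\,dt\qquad\text{for a.a.\ }\tau .
\end{equation}
Here $\RR\in L^1(0,T)$ is given by
\begin{align*}
\RR&=\RR_0+\av{\bS:\nabla\bU-\frac{\tht}\theta\bS:\nabla\bu}+\av{\frac\kappa\theta\nabla\theta\cdot\nabla\tht-\frac{\tht\kappa}{\theta^2}|\nabla\theta|^2},\\
\RR_0&=\Big\langle-\rho(\de_t\bU+\bu\cdot\nabla\bU)\cdot\bv-pd-\rho(s-\tilde s)(\de_t\tht+\bu\cdot\nabla\tht)\\
&\qquad+\Big(1-\frac\rho{\rt}\Big)\de_t\tilde p-\frac\rho{\rt}\bu\cdot\nabla\tilde p\Big\rangle .
\end{align*}
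We estimate $\RR$ at a time when $\FF\le1$. By \eqref{coer}, at such a time
\[
\|\rho\|_{5/3}+\|\theta\|_4\le C,\qquad\av{1_{res}}\le C\FF,\qquad\|\psi\|_2\le C\FF^{1/2}.
\]

\medskip\noindent\emph{Step 1.}
Let $f=\rt D_t\ut+\de_y\tilde p$ be the common value of the two sides of \eqref{m1}. Since $-\av{\bU\cdot\nabla\tilde p}=\av{\tilde pd}$, we can write
\begin{align*}
\RR_0={}&-\av{fv^3}+\av\Pi-\av{\big((\rho/\rt-1)f+\rho(s-\tilde s)\de_y\tht\big)v^3}\\
&-\av{\rho(\bv\cdot\nabla\bU)\cdot\bv+\rho D_t\bU_h\cdot\bv_h},
\end{align*}
where
\[
\Pi=(\tilde p-p)d-\rho(s-\tilde s)D_t\tht+(1-\rho/\rt)D_t\tilde p .
\]
As $|D_t\bU_h|\le C\ep$, the last average in $\RR_0$ is bounded by $C(\FF+\ep^2)$.

\medskip\noindent\emph{Step 2.}
The function $\Pi$ vanishes at $(\rho,\theta)=(\rt,\tht)$. By $D_t\rt=-\rt d$ and $\rho^2\de_\rho s=-\de_\theta p$, its derivatives at this point are
\begin{align*}
\de_\rho\Pi&=-\de_\rho p\,d-\rt\,\de_\rho s\,D_t\tht-\rt^{-1}(\de_\rho p\,D_t\rt+\de_\theta p\,D_t\tht)=0,\\
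\de_\theta\Pi&=-\de_\theta p\,d-\rt\,\de_\theta s\,D_t\tht=-\rt D_t\tilde s .
\end{align*}
Taylor's formula on the essential set and \eqref{coer} on both sets yield
\[
|\Pi+\psi\rt\tht D_t\tilde s|\le C\EE .
\]

\medskip\noindent\emph{Step 3.}
The third term of $\RR_0$ is bounded by $C\av{(|\rho-\rt|+\rho|s-\tilde s|)|\bv|}$. The essential part of this is at most $C\FF$. By \eqref{sbound} and \eqref{coer}, the residual part is at most
\begin{multline*}
C\big\|[1+\rho+\rho|\log\rho|+\theta^3]_{res}\big\|_{4/3}\|\bv\|_4+C\|\sqrt\rho\,\bv\|_2\|\rho\|_{3/2}^{1/2}\|\ell\|_6\\
\le C\FF^{3/4}\|\bv\|_4+C\FF^{1/2}\|\ell\|_6\le C\FF^{1/2}Y .
\end{multline*}

\medskip\noindent\emph{Step 4.}
We now treat $\av{fv^3}$. Let $\gamma=\gamma(y)$ be of class $C^1$, let $h\in W^{1,1}(\Omega_\ep)$, and suppose that $\gamma h=0$ at $y=0,1$. The field $\gamma h\,(\ep\bV,1)$ is tangent to $\de\Omega_\ep$, so its divergence has zero mean. This gives
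\begin{equation}\label{ibp}
\av{\gamma\de_yh}=-\av{(\de_y\gamma+b\gamma)h}+O(\ep\|\nabla_hh\|_1).
\end{equation}
Since $\sym\nabla_z\bV=\frac b2\mathbb I_2+\bE$, we have
\begin{equation}\label{stress}
\tilde\bS=\big(\tilde\eta d-\tfrac23\mt g\big)\mathbb I+2\mt g\,\be\otimes\be+2\mt\ut\,\bE+O(\ep).
\end{equation}
Here $\bE$ occupies the horizontal block, and the error is a symmetric matrix with entries only in the positions $(j,3)$ and $(3,j)$, $j=1,2$.

We multiply \eqref{stress} by $\nabla\bv$ and average. The first term gives $-\av{\de_y(\tilde\eta d-\frac23\mt g)v^3}$, because $\bv\cdot\bn=0$. The second is handled by \eqref{ibp} with $\gamma=2\mt g$ and $h=v^3$. For the third we apply \eqref{cellweak} to $\varphi=\bv_h-\ep v^3\bV$, which is allowed by \eqref{tang}, and then use \eqref{poinc}:
\begin{align*}
\av{2\mt\ut\,\bE:\nabla_h\bv_h}&=\av{2\mt\ut\,\bE:\nabla_h(\ep v^3\bV)}\\
&=\av{2\mt\ut|\bE|^2v^3}+O(\ep\|\nabla_hv^3\|_1)=\av{\mt m\ut v^3}+O(\ep\|\nabla_hv^3\|_1).
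\end{align*}
Adding these contributions and comparing with the right-hand side of \eqref{m1}, we obtain
\[
-\av{fv^3}=\big\langle\tilde\bS:\nabla\bv\big\rangle+O(\ep\|\nabla'\bv\|_1).
\]

\medskip\noindent\emph{Step 5.}
Formula \eqref{stress} also gives
\[
\tilde\bS:\nabla\bU=\tfrac43\mt g^2+\tilde\eta d^2+2\mt\ut^2|\bE|^2+O(\ep^2).
\]
We multiply \eqref{e1} by $\psi$, apply \eqref{ibp} with $\gamma=\tilde\kappa\de_y\tht$, and apply \eqref{poinc} with $k=\mt\ut^2(2|\bE|^2-m)$. The result is
\[
-\big\langle\psi\rt\tht D_t\tilde s\big\rangle=\big\langle\tilde\kappa\nabla\tht\cdot\nabla\psi-\psi\,\tilde\bS:\nabla\bU\big\rangle+O(\ep\|\nabla\psi\|_1+\ep^2).
\]
Since $\nabla\psi=(\theta/\tht)\nabla\ell$, we have $\|\nabla\psi\|_1\le C\|\nabla\ell\|_2$.

\medskip\noindent\emph{Step 6.}
We introduce the shifted gradient, familiar from weak-strong uniqueness proofs such as \cite{BrFN,Cha}:
\[
\bG=\nabla\bu-\frac\theta{\tht}\nabla\bU=\nabla\bv-\psi\nabla\bU .
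\]
Steps 1--5 combine to give
\begin{equation}\label{sum}
\RR\le\av{I_v}+\av{I_q}+C(\FF+\ep^2)+C(\FF^{1/2}+\ep)Y,
\end{equation}
where
\begin{align*}
I_v&=\Big(\tilde\bS-\frac{\tht}\theta\bS\Big):\bG=-\frac{\tht}\theta\bS(\theta,\bG):\bG-\big(\bS(\theta,\nabla\bU)-\tilde\bS\big):\bG,\\
I_q&=-\tht\kappa|\nabla\ell|^2-\Big(\kappa-\tilde\kappa\frac\theta{\tht}\Big)\nabla\tht\cdot\nabla\ell .
\end{align*}
If $\bV=0$, all the error terms containing $\ep$ vanish identically.

\section{Dissipative terms}

Define
\[
\DD=\av{\frac\mu\theta|\bG^0|^2}+\|\nabla\ell\|_2^2,\qquad X=(\DD+\FF)^{1/2}.
\]
The definition of a weak solution implies $\DD\in L^1(0,T)$.

\subsection{Control by the dissipation}

\begin{lemma}\label{l:diss}
There is $\delta_0\in(0,1]$ such that, at a.a.\ times when $\FF\le\delta_0$,
\[
Y\le CX,\qquad\|\psi\|_{12/5}\le C\big(\FF^{3/8}X^{1/4}+\FF^{1/4}X\big).
\]
\end{lemma}

\begin{proof}
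By \eqref{holder}, $\|(\nabla\bv)^0\|_r\le\|\bG^0\|_r+C\|\psi\|_2\le CX$. Splitting into essential and residual parts, we find
\[
\|\bv\|_2\le C\FF^{1/2}+C\FF^{1/4}\|\bv\|_4,\qquad\|\ell\|_2\le C\FF^{1/2}+C\FF^{1/3}\|\ell\|_6 .
\]
We insert these bounds in Lemma \ref{l:korn} and in \eqref{sob}. For small $\delta_0$ the last terms are absorbed, and $Y\le CX$ follows.

Next, $|\psi|\le C(1+\theta)|\ell|$. Therefore
\[
\|\psi_{ess}\|_{12/5}\le C\|\ell_{ess}\|_2^{3/4}\|\ell\|_6^{1/4},\qquad
\|\psi_{res}\|_{12/5}\le C\|[1+\theta]_{res}\|_4\|\ell\|_6,
\]
and \eqref{coer} gives the second estimate.
\end{proof}

\subsection{Viscosity terms}

The matrix $\bS(\theta,\nabla\bU)-\tilde\bS$ is symmetric, and by \eqref{lip} it is bounded by $C|\psi|$. Moreover,
\[
\|\sym\bG\|_{12/7}\le C(Y+\|\psi\|_2)\le CX .
\]
Since $\bS(\theta,\bG):\bG\ge2\mu|\bG^0|^2$, H\"older's inequality and Lemma \ref{l:diss} yield
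\begin{equation}\label{Iv}
\av{I_v}\le-c\av{\frac\mu\theta|\bG^0|^2}+C\big(\FF^{3/8}X^{5/4}+\FF^{1/4}X^2\big).
\end{equation}

\subsection{Heat conductivity}

The quantity $(\kappa-\tilde\kappa\theta/\tht)^2/\kappa$ is bounded by $C|\theta-\tht|^2$ on the essential set. By \eqref{transport}, it is bounded by $C(1+\theta^4)$ everywhere. It is thus at most $C\EE$, and Young's inequality gives
\begin{equation}\label{Iq}
\av{I_q}\le-c\|\nabla\ell\|_2^2+C\FF .
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}

We insert \eqref{Iv}, \eqref{Iq} and $Y\le CX$ in \eqref{sum} and apply Young's inequality. After decreasing $\delta_0$ to absorb the term $\FF^{1/4}X^2$, we get $c_1,C_1>0$ such that
\[
\RR+c_1\DD\le C_1(\FF+\ep^2)\qquad\text{at a.a.\ times when }\FF\le\delta_0 .
\]
Consider the absolutely continuous function
\[
F(\tau)=\FF(0)+\int_0^\tau(\RR+c_1\DD)^+dt .
\]
By \eqref{rei}, $\FF(\tau)+c_1\int_0^\tau\DD\,dt\le F(\tau)$ for a.a.\ $\tau$. Hence $F'\le C_1(F+\ep^2)$ a.e.\ as long as $F\le\delta_0$. If $(\FF(0)+\ep^2)e^{C_1T}<\delta_0$, Gronwall's lemma and continuity give
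\[
F\le(\FF(0)+\ep^2)e^{C_1T}\quad\text{on }[0,T].
\]
By Lemma \ref{l:diss}, $\int_0^TY^2dt\le C(\FF(0)+\ep^2)$ as well.

Finally, $|\bU-\ut\be|\le C\ep$ and the mass is bounded. Thus $E_\ep\le2\FF+C\ep^2$ and $\FF(0)\le2E_\ep(0)+C\ep^2$, and \eqref{main} follows. If $\bV=0$, then $\FF=E_\ep$ and no term containing $\ep$ occurs. \qed

\section{Sharpness}

\subsection{The rate: proof of Proposition \ref{p:rate}}

For $\phi\in C_c^\infty((0,T)\times\overline\Omega)$ put
\[
\Lambda(\phi)=\int_0^T\av{\rt\ut\,\bV\cdot\nabla_z\phi}dt.
\]
This number does not depend on $\ep$. Integration by parts in $z$ and the hypothesis on $\ut\bV\cdot\nu$ show that $\Lambda(\phi)\ne0$ for some $\phi$. The continuity equation and Theorem \ref{t:main} give
\begin{align*}
\frac1\ep\int_0^T\av{\rho\bu_h\cdot\nabla_z\phi}dt&=-\int_0^T\av{\rho\de_t\phi+\rho u^3\de_y\phi}dt\\
&\longrightarrow-\int_0^T\av{\rt\de_t\phi+\rt\ut\de_y\phi}dt=\Lambda(\phi).
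\end{align*}
The last equality holds because $\de_t\rt+\dv(\rt\bU)=0$ and $\bU\cdot\bn=0$. By the Cauchy--Schwarz inequality, the left-hand side is at most $C\ep^{-1}(\int_0^TE_\ep\,dt)^{1/2}$ in absolute value. \qed

\subsection{The geometry: proof of Theorem \ref{t:nec}}

Let $O$ be the set of $y\in[0,1]$ for which $\nu_1$, $\nu_2$ and $z^\perp\cdot\nu$ are linearly independent on $\de Q(y)$. Equivalently, no nonzero infinitesimal rigid motion is tangent to $\de Q(y)$, that is, $Q(y)$ is neither a disc nor a concentric annulus. The set $O$ is relatively open. We now write $(\rho_\ep,\bu_\ep,\theta_\ep)$ for the weak solutions and regard them as functions on $(0,T)\times\Omega$.

\medskip\noindent\emph{Step 1: uniform bounds.}
The entropy inequality with $\chi=1$ and \eqref{coer} give $\int_0^T\av{\sigma_0}dt\le C$. By \eqref{holder}, $(\nabla\bu_\ep)^0$ is bounded in $L^2(0,T;L^r)$. For small $\ep$, Lemma \ref{l:korn} and the absorption argument of Lemma \ref{l:diss} then show that
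\[
\int_0^T\big(\|\nabla'\bu_\ep\|_r^2+\|\bu_\ep\|_4^2\big)dt\le C .
\]
Moreover, \eqref{coer} implies that $\rho_\ep\to\rt$ and $u^3_\ep\to\ut$ in measure, that $\theta_\ep\to\tht$ in $L^\infty(0,T;L^4)$, and that
\[
p(\rho_\ep,\theta_\ep)\to\tilde p,\qquad\rho_\ep|\bu_{\ep,h}|^2\to0\quad\text{in }L^\infty(0,T;L^1).
\]

Put $\bw_\ep=\bu_{\ep,h}/\ep$. Then $\sym\nabla_z\bw_\ep=\sym\nabla_h\bu_{\ep,h}$ is bounded in $L^r$. The field $\bw_\ep-u_\ep^3\bV$ is tangent to $\de Q(y)$ by \eqref{tang}. Tangent fields satisfy
\[
\|\varphi\|_{W^{1,r}(Q(y))}\le C\|\sym\nabla_z\varphi\|_{L^r(Q(y))}
\]
locally uniformly in $y\in O$. Indeed, Korn's inequality controls $\varphi$ up to an infinitesimal rigid motion. The normal trace of that motion is then controlled, and for $y\in O$ it determines the motion.

Passing to a subsequence, we obtain $\bw_\ep\rightharpoonup\bw$ and $\nabla_z\bw_\ep\rightharpoonup\nabla_z\bw$ in $L^r$ over compact subsets of $O$. Also $u_\ep^3\rightharpoonup\ut$, $\nabla_zu^3_\ep\to0$ and $\de_yu_\ep^3\rightharpoonup\de_y\ut$ in $L^r$. In particular,
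\begin{equation}\label{n1}
(\bw-\ut\bV)\cdot\nu=0\quad\text{on }\de Q(y).
\end{equation}

\medskip\noindent\emph{Step 2: the continuity equation.}
In \eqref{renorm} choose $\beta$ equal to the identity near the range of $\rt$. Then $\beta(\rho_\ep)\to\rt$ and $\rho_\ep\beta'(\rho_\ep)-\beta(\rho_\ep)\to0$ boundedly in measure. Since $\bu_{\ep,h}\cdot\nabla_h=\bw_\ep\cdot\nabla_z$, the limit equation over $O$ is
\[
\de_t\rt+\de_y(\rt\ut)+\rt\dv_z\bw=0
\]
in the sense of distributions. Thus $\dv_z\bw$ does not depend on $z$. By \eqref{n1} and $A'=\int_{\de Q(y)}\bV\cdot\nu$,
\begin{equation}\label{n2}
\dv_z\bw=b\ut .
\end{equation}
The weak limit $b\ut+\de_y\ut$ of $\dv\bu_\ep$ is therefore independent of $z$ too.

\medskip\noindent\emph{Step 3: the momentum equation.}
Let $\varphi(\cdot,y)$ be the push-forward under $\Phi_y$ of a smooth field on $\overline Q$ tangent to $\de Q$. Let $\chi(t,y)$ be smooth and compactly supported in $(0,T)\times(O\cap(0,1))$. We use $(\ep\chi\varphi,0)$ as a test function in the momentum equation. The horizontal block of its gradient is $\chi\nabla_z\varphi$, and its other first derivatives are $O(\ep)$.

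The inertial terms tend to zero by Step 1. By \eqref{lip}, $\mu(\theta_\ep)\to\mt$ and $\eta(\theta_\ep)\to\tilde\eta$ in $L^\infty(0,T;L^4)$. Since $\frac14+\frac1r<1$, we may pass to the limit in the stress:
\[
\int_0^T\!\!\int_\Omega\chi\big(2\mt\,\bE(\bw):\nabla_z\varphi+h(t,y)\dv_z\varphi\big)\,dz\,dy\,dt=0 .
\]
Here $h$ collects the pressure and the isotropic part of the stress, and it is independent of $z$ by Step 2. Its contribution vanishes because $\varphi\cdot\nu=0$.

Using a countable $C^1$-dense family of tangent fields, we conclude that $\bw(t,\cdot,y)$ satisfies \eqref{cellweak} for all smooth tangent $\varphi$ and a.a.\ $(t,y)\in(0,T)\times O$. For a.a.\ $y\in O\cap J$ we may choose such a $t$ with $\ut(t,y)\ne0$. By \eqref{n1} and \eqref{n2}, $\bW=\bw(t,\cdot,y)/\ut(t,y)$ is then a weak solution of the cell problem. This proves (i).

\medskip\noindent\emph{Step 4: the cell problem in a simply connected section.}
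Identify $\R^2$ with $\mathbb C$. We claim that for every $h\in C_c^\infty(Q(y);\mathbb C)$ there is a smooth tangent field $\varphi$ with $\de_{\bar z}\varphi=h$.

On the unit disc, let $\varphi_0$ be the Cauchy transform of $h$. Let $k$ be holomorphic, with $\operatorname{Re}k=-\operatorname{Re}(\bar z\varphi_0)$ on the unit circle. Then $\varphi=\varphi_0+zk$ has the required properties. In general, a conformal map $\Psi$ of the disc onto $Q(y)$ is a smooth diffeomorphism of the closures, by the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}. The substitution $\varphi\circ\Psi=\Psi'\hat\varphi$ preserves tangency and turns the equation into $\de_{\bar z}\hat\varphi=(\overline{\Psi'}/\Psi')\,h\circ\Psi$. The claim follows.

Let $\bW$ be a weak solution of the cell problem, and let $(E_1,E_2)$ be the first row of $\bE(\bW)$. Then
\[
\bE(\bW):\nabla_z\varphi=2\operatorname{Re}\big((E_1-iE_2)\de_{\bar z}\varphi\big).
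\]
The claim and \eqref{cellweak} force $\bE(\bW)=0$. Hence $\bW$ is holomorphic, and its complex derivative has the constant real part $b/2$. It follows that
\begin{equation}\label{simil}
\bW=c+\lambda z+\omega z^\perp,\qquad c\in\R^2,\quad\lambda,\omega\in\R .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The set $J$ is relatively open and dense. By (i) and Step 4, for a dense set of $y\in O$ the function $\bV\cdot\nu$ lies in the span of $\nu_1$, $\nu_2$, $z\cdot\nu$ and $z^\perp\cdot\nu$. These four functions are linearly independent for $y\in O$, since only $z\cdot\nu$ has nonzero mean. The orthogonal projection onto their span in $L^2(\de Q(y))$ thus depends smoothly on $y\in O$.

Consequently, for all $y\in O$ we have $\bV\cdot\nu=\bW\cdot\nu$, where $\bW$ has the form \eqref{simil} with coefficients smooth in $y$. On each component of $O$, the sections are carried onto one another by the flow of $\bW$, which consists of similarities.

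The ratio $|\de Q(y)|^2/A(y)$ is therefore constant on each component of $O$, and it exceeds $4\pi$ there. It is continuous on $[0,1]$ and equals $4\pi$ outside $O$, where the sections are discs. Hence either $O=[0,1]$ or $O=\emptyset$. In the first case the pipe is self-similar by the preceding paragraph. In the second, all sections are discs, whose centres of mass and areas depend smoothly on $y$, so the pipe is again self-similar. This proves (ii). \qed

\end{document}
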